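\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}

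\begin{document}

\title[Complete K\"ahler metrics for arbitrary quivers]{Complete K\"ahler metrics and sharp curvature bounds for framed moduli of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffreys and Lau defined Hermitian metrics on the universal bundles over a framed quiver moduli space by summing over paths. They showed that the Ricci form is K\"ahler when the quiver has no oriented cycle. For an arbitrary quiver, we determine the domain of convergence, prove that the Ricci form is a complete K\"ahler metric on it, and construct an explicit symplectomorphism from this domain onto the whole moduli space. The holomorphic sectional curvature always lies in $[-4,4]$. Without oriented cycles, all sectional curvatures lie in $[-4/3,4]$ and the injectivity radius is at least $\pi/2$. These constants are optimal.
\end{abstract}

\maketitle

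\section{Introduction}

The weights of a neural network form a representation of a quiver $Q$. Jeffreys and Lau \cite{JL} proposed to train a network by a gradient flow on the moduli space $\cM=\cM_{\vec n,\vec d}$ of framed representations. Such a flow requires metrics on $\cM$ and on its universal bundles $\cV_i$. They take
\begin{equation}\label{eq:H}
H_i=P_i^{-1},\qquad
P_i=\sum_{h(\gamma)=i}\bigl(V_\gamma e^{(t(\gamma))}\bigr)\bigl(V_\gamma e^{(t(\gamma))}\bigr)^*,\qquad
\omega=\frac{\bi}{2}\sum_{i\in Q_0}\partial\bar\partial\log\det P_i .
\end{equation}
Here $\gamma$ runs over the paths ending at $i$, $V_\gamma$ is the matrix of $\gamma$, and the $e^{(j)}$ are the framing maps. We have normalized the Ricci form $\omega$ so that on $\bP^1$ it gives the metric $|dw|^2/(1+|w|^2)^2$, of curvature $4$.

By \cite[Theorem 1.1]{JL}, $\omega$ is a K\"ahler form on $\cM$ if $Q$ has no oriented cycle. That theorem leaves two questions open.

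\begin{enumerate}
\item \emph{Oriented cycles.} For a recurrent network the sums are infinite and $\cM$ is not compact. In this case \cite[Section 3.3]{JL} obtains only semi-positivity of $\omega$, on a set $\cM^\circ$ that is not the domain of convergence (Remark \ref{rem:JL}). Where is $\omega$ defined, is it a complete metric there, and how much of $\cM$ is lost?
\item \emph{Curvature.} Estimates for gradient methods on a manifold involve its curvature and injectivity radius. Do these deteriorate as the network becomes wider or deeper?
\end{enumerate}

For the first question, consider the linear map $\Phi(X)=\sum_{a\in Q_1}V_aXV_a^*$ on $\bigoplus_i\End(\C^{d_i})$, and let $r(\Phi)$ be its spectral radius.

\begin{theorem}[Combining Proposition \ref{prop:domain} and Theorems \ref{thm:Kahler}, \ref{thm:sympl}, \ref{thm:complete}]\label{thm:A}
Let $Q$ be an arbitrary finite quiver.
\begin{enumerate}
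\item The series $P_i$ all converge exactly over the open set
$\cM^c=\{r(\Phi)<1\}\subset\cM$,
and $H_i$ is a Hermitian metric on $\cV_i$ over $\cM^c$.
\item The form $\omega$ defines a complete K\"ahler metric on $\cM^c$.
\item There is an explicit $U_{\vec n}$-equivariant symplectomorphism from $(\cM^c,\omega)$ onto the whole of $(\cM,\omega_{\mathrm{red}})$, where $\omega_{\mathrm{red}}$ is the form obtained by symplectic reduction.
\end{enumerate}
\end{theorem}

Without oriented cycles $\Phi$ is nilpotent, so $\cM^c=\cM$ and we recover the K\"ahler metric of \cite{JL}. In general, part (3) shows that restricting to $\cM^c$ loses none of the topology or symplectic geometry of $\cM$.

The answer to the second question is that there are bounds independent of $Q$, $\vec n$ and $\vec d$.

\begin{theorem}[Combining Theorems \ref{thm:curv}, \ref{thm:inj} and Section \ref{sec:sharp}]\label{thm:B}
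Let $K$ denote the sectional curvature of $(\cM^c,\omega)$.
\begin{enumerate}
\item For every quiver, the holomorphic sectional curvature lies in $[-4,4]$. Moreover $-4\le K\le5$, and the injectivity radius is at least $\pi/\sqrt8$.
\item If $Q$ has no oriented cycle, then $-4/3\le K\le4$, and the injectivity radius is at least $\pi/2$.
\end{enumerate}
All these constants are optimal, with the possible exception of $5$ and $\pi/\sqrt8$.
\end{theorem}

We do not know whether $5$ and $\pi/\sqrt8$ can be replaced by $4$ and $\pi/2$.

The proofs treat the collection of all paths as a power series in non-commuting variables. An orthogonality relation for its variations (Lemma \ref{lem:orth}) gives both the metric and its curvature. The main step is Lemma \ref{lem:Theta}. It expresses the negative part of the curvature through a positive semi-definite matrix whose trace is at most one for a unit tangent vector.

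\subsection*{Some related works}
The topology of $\cM$ was studied by Reineke \cite{Reineke} and Engel--Reineke \cite{ER}. In the sequel \cite{JL2}, Jeffreys and Lau change signs in \eqref{eq:H} to obtain a non-compact K\"ahler manifold $\cM^-$, which they compare symplectically with space-like Grassmannians for acyclic quivers. We keep the original signs. The quotient of the flat metric is yet another K\"ahler metric on $\cM$. Manikandan showed that its holomorphic sectional curvature is non-negative; see the account in \cite{Lee}.

Part (1) of Theorem \ref{thm:A} is the quiver form of a known criterion. Jury, Martin and Shamovich \cite{JMS} proved that a non-commutative rational function has square-summable coefficients if and only if its minimal realization has joint spectral radius less than one; see also \cite{SSS}. The normalization $P_i=I$ used below is standard in the theory of all-pass systems \cite{HP}. The gauge condition on tangent vectors, and the resulting formula for the metric, parallel those for matrix product states in Haegeman, Mari\"en, Osborne and Verstraete \cite{HMOV}, who also compute a curvature tensor.

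For the unit ball, the symplectomorphism in part (3) is the classical one studied by McDuff \cite{McDuff}, which Di Scala and Loi \cite{DL} extended to bounded symmetric domains. To our knowledge, completeness, the symplectomorphism and the curvature bounds are new for general quivers.

\subsection*{Organization of this paper}
Section \ref{sec:review} fixes notation. Section \ref{sec:metric} proves Theorem \ref{thm:A} and applies it to gradient flows. Section \ref{sec:curv} proves Theorem \ref{thm:B}.

\section{Review of framed quiver moduli}\label{sec:review}

Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$. An arrow $a$ goes from $t(a)$ to $h(a)$; loops and multiple arrows are allowed. Fix dimension vectors $\vec n$ and $\vec d\ne0$, and put
\[
E=\bigoplus_i\C^{d_i},\qquad F=\bigoplus_i\C^{n_i},\qquad \fg=\bigoplus_i\End(\C^{d_i})\subset\End(E).
\]
A framed representation consists of maps $V_a:\C^{d_{t(a)}}\to\C^{d_{h(a)}}$, which we extend by zero to $E$, and a framing $e=\bigoplus_ie^{(i)}:F\to E$. We write it as a block row $A=(e,(V_a)_{a\in Q_1})$. These rows form a vector space $R$. For elements $B=(B_0,(B_a))$ and $C=(C_0,(C_a))$ of $R$, and $X\in\fg$, we have
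\[
BC^*=B_0C_0^*+\sum_aB_aC_a^*\in\fg,\qquad XB=(XB_0,(XB_a))\in R .
\]
This left multiplication should be distinguished from the action $g\cdot A=(ge,(gV_ag^{-1}))$ of $\GL_{\vec d}=\prod_i\GL(d_i,\C)$. The group $U_{\vec n}=\prod_iU(n_i)$ acts by $e\mapsto eu$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_\op$ for the operator norm.

For a word $\gamma=a_k\cdots a_1$ in the arrows, put $V_\gamma=V_{a_k}\cdots V_{a_1}$. This vanishes unless $\gamma$ is a path. The empty word gives $I$ and accounts for all the trivial paths. The point $A$ is \emph{stable} if the images of the maps $V_\gamma e$ span $E$. The group $\GL_{\vec d}$ acts freely on the set $R^s$ of stable points, with smooth quotient $\cM$, which we assume to be non-empty. The universal bundles are $\cV_i=(R^s\times\C^{d_i})/\GL_{\vec d}$.

The unitary group $U_{\vec d}$ has the moment map
\[
\mu(A)=AA^*-\sum_aV_a^*V_a .
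\]
By King's theorem \cite{King} (see \cite[Section 3.2]{JL}), $\mu^{-1}(I)$ is a submanifold of $R^s$ and $\mu^{-1}(I)/U_{\vec d}\cong\cM$. The form $\omega_{\mathrm{red}}$ is the reduction of the flat form $\frac\bi2\partial\bar\partial\|A\|^2$.

The adjoint of $\Phi$ is $\Phi^*(X)=\sum_aV_a^*XV_a$. Both maps preserve the order on Hermitian matrices. If $\Psi$ is either of them and $G\in\fg$ is positive definite, then every Hermitian element of $\fg$ lies between two multiples of $G$. Hence
\begin{equation}\label{eq:pos}
\Psi^k(G)\to0\ \Longrightarrow\ r(\Phi)<1,\qquad\quad \Psi(G)\le cG\ \Longrightarrow\ r(\Phi)\le c .
\end{equation}

\section{K\"ahler metric over the domain of convergence}\label{sec:metric}

We start with an example in which everything can be seen directly.

\subsection{The ball}\label{sec:ball}
Let $Q$ have one vertex and $k$ loops, with $n=d=1$. Setting $e=1$ identifies $\cM$ with $\C^k$, with coordinates $v=(V_a)$. Then
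\[
P=\sum_{j\ge0}|v|^{2j}=\frac1{1-|v|^2}.
\]
So the domain of convergence is the unit ball, and $\omega$ is the complex hyperbolic metric of holomorphic sectional curvature $-4$. The form $\omega_{\mathrm{red}}$ is the flat form on $\C^k$. Theorem \ref{thm:sympl} will specialize to the map $v\mapsto v/\sqrt{1-|v|^2}$. Its inverse $w\mapsto w/\sqrt{1+|w|^2}$ is the activation function $\psi$ of \cite{JL}.

\begin{remark}\label{rem:JL}
The set $\cM^\circ$ of \cite[Section 3.3]{JL} is defined on $\mu^{-1}(I)$ by requiring $\|V_\gamma\|_\op<1$ for every oriented cycle $\gamma$. This condition does not imply convergence: for $k=2$ above, the point $v=(3/4,3/4)$ satisfies it and the series diverges. So the convergence statement there needs to be corrected.

The condition is not necessary either. For one loop with $n=1$ and $d=2$, take $V=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $e=(\sqrt2,0)^T$. Then $\mu=I$ and $\|V\|_\op=1$, while the series is finite.
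\end{remark}

\subsection{The domain of convergence}
In our notation, $P=\bigoplus_iP_i=\sum_{k\ge0}\Phi^k(ee^*)$.

\begin{prop}\label{prop:domain}
For $A\in R^s$ the following are equivalent.
\begin{enumerate}
\item[(a)] $r(\Phi)<1$.
\item[(b)] The series $P$ converges.
\item[(c)] The equation $X=ee^*+\Phi(X)$ has a positive semi-definite solution in $\fg$.
\end{enumerate}
These conditions define an open invariant subset $R^c\subset R^s$. On it, $P$ is real-analytic and positive definite, and $P(g\cdot A)=gP(A)g^*$. Hence $H_i$ is a metric on $\cV_i$ over $\cM^c=R^c/\GL_{\vec d}$.
\end{prop}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Assume (c). Iterating the equation shows that the increasing partial sums $P^{(l)}=\sum_{k<l}\Phi^k(ee^*)$ are bounded by $X$, so they converge. By stability, $P^{(l)}>0$ for some $l$. Since $\Phi^k(P^{(l)})=P^{(l+k)}-P^{(k)}\to0$, we get (a) from \eqref{eq:pos}.

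Condition (a) is open, and under it $P=(1-\Phi)^{-1}(ee^*)\ge P^{(l)}>0$. Equivariance holds term by term.
\end{proof}

The equation in (c) is the recursion that relates the metrics at adjacent vertices in \cite[Section 3.2]{JL}. Thus no choice of metrics satisfies that recursion at a point outside $\cM^c$.

When $r(\Phi)<1$, put
\[
\cS=(1-\Phi)^{-1},\qquad G=(1-\Phi^*)^{-1}(I)=\sum_\gamma V_\gamma^*V_\gamma\ \ge I .
\]
Then $\tr\cS(X)=\tr(GX)$ for $X\in\fg$. We shall compute on the set of \emph{normalized} representations
\[
\cN=\{A\in R:\ AA^*=I,\ r(\Phi)<1\},
\]
which is an open subset of a product of Stiefel manifolds. Since $AA^*=ee^*+\Phi(I)$, a point with $r(\Phi)<1$ is normalized if and only if $P=I$. In particular, normalized points are stable.

The map $A\mapsto P(A)^{-1/2}\cdot A$ is a smooth retraction of $R^c$ onto $\cN$. If $A$ and $g\cdot A$ both lie in $\cN$, then $gg^*=I$. Therefore $\cM^c\cong\cN/U_{\vec d}$ as smooth manifolds.

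\subsection{Positivity of the Ricci form}
Introduce non-commuting variables $z_a$ for $a\in Q_1$, which commute with matrices. We use series $f=\sum_\gamma f_\gamma z_\gamma$, indexed by words, with square-summable matrix coefficients. Regard $f$ as the infinite block row $(f_\gamma)$, so that
\[
fg^*=\sum_\gamma f_\gamma g_\gamma^*,\qquad \langle f,g\rangle=\tr(fg^*).
\]
Products of series without an adjoint are products of formal power series. Put $V(z)=\sum_aV_az_a$ and
\[
\cO=(1-V(z))^{-1}=\sum_\gamma V_\gamma z_\gamma,\qquad \rho=\cO e .
\]
Then $P=\rho\rho^*$. The part of $\cO$ of degree $k$ has squared norm $\tr\Phi^k(I)$, which decays geometrically, locally uniformly on $R^c$. So $\cO$ and $\rho$ are holomorphic maps from $R^c$ to Hilbert spaces.

For $B\in R$, put $B(z)=\sum_aB_az_a$ and $\nu_B=B_0+B(z)\rho$. The derivatives of $\cO$ and $\rho$ at $A$ in the directions $B,C$ are
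\begin{equation}\label{eq:der}
\cO_B=\cO B(z)\cO,\qquad \rho_B=\cO\nu_B,\qquad \rho_{BC}=\cO_B\nu_C+\cO_C\nu_B .
\end{equation}
Also $(1-V(z)-B(z))\rho=e-B(z)\rho$. For small $B$ this gives the exact formula
\begin{equation}\label{eq:eta}
\eta(B):=\rho(A+B)-\rho(A)=\cO(A+B)\,\nu_B .
\end{equation}

From now on fix $A\in\cN$, and set
\[
T_A=\{B\in R:\ BA^*=0\}.
\]
This complex subspace is tangent to $\cN$ and is preserved by left multiplication by $\fg$. The infinitesimal action of $X\in\fg$ is the vector $B=(Xe,(XV_a-V_aX))$, for which $BA^*=X-\Phi(X)$. Since $1-\Phi$ is invertible, $T_A$ is complementary to the orbit. Hence $B\mapsto[A+B]$ is a holomorphic chart of $\cM^c$ near $0\in T_A$, and we identify $T_A$ with the tangent space at $[A]$.

\begin{lemma}\label{lem:orth}
Let $B,C\in T_A$, and let $f,g$ be square-summable series with coefficients in $\End(E)$. Then $f\nu_B$ is square-summable, and
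\[
(f\nu_B)\rho^*=0,\qquad (f\nu_B)(g\nu_C)^*=\sum_\gamma f_\gamma\,BC^*\,g_\gamma^* .
\]
\end{lemma}

\begin{proof}
From $\rho=e+V(z)\rho$ and $\rho\rho^*=I$ we get $\nu_B\rho^*=BA^*=0$ and $\nu_B\nu_C^*=BC^*$. For a word $\gamma$ and an arrow $a$, it follows that
\[
(z_\gamma\nu_B)\rho^*=(\nu_B\rho^*)V_\gamma^*=0,\qquad
\nu_B(z_az_\gamma\nu_C)^*=B_aV_\gamma(\rho\nu_C^*)=0 .
\]
Now consider $(z_\gamma\nu_B)(z_\delta\nu_C)^*$. It vanishes if neither word is a prefix of the other. Otherwise we cancel the common prefix and use the identities above, or their adjoints. The result is $BC^*$ for $\gamma=\delta$, and zero for $\gamma\neq\delta$.

This proves the lemma for polynomials $f,g$. It also shows that $f\mapsto f\nu_B$ is bounded, so the general case follows by truncation.
\end{proof}

\begin{theorem}\label{thm:Kahler}
The form $\omega$ is K\"ahler on $\cM^c$. Its Hermitian metric on $T_A$ is
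\[
H_T(B,C)=\langle\rho_B,\rho_C\rangle=\tr(GBC^*).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:eta} and Lemma \ref{lem:orth}, $\eta\rho^*=0$ in the chart $T_A$. So $P(A+B)=I+\eta\eta^*$, and the potential $\phi=\log\det P$ satisfies
\begin{equation}\label{eq:potential}
\phi(A+B)=\|\eta\|^2-\tfrac12\tr\bigl((\eta\eta^*)^2\bigr)+O(\|B\|^6).
\end{equation}
Its complex Hessian at $0$ is $\langle\rho_B,\rho_C\rangle$. Lemma \ref{lem:orth} with $f=g=\cO$ gives
\begin{equation}\label{eq:X}
X_{BC}:=\rho_B\rho_C^*=\cS(BC^*).
\end{equation}
Taking the trace gives $\tr(GBC^*)$. This form is positive definite because $G\ge I$.
\end{proof}

We write $|B|^2=H_T(B,B)=\tr X_{BB}$ for the Riemannian norm.

\subsection{A symplectomorphism onto the whole moduli space}

\begin{theorem}\label{thm:sympl}
The map
\[
\Lambda(A)=G^{1/2}A=\bigl(G^{1/2}e,\ (G^{1/2}V_a)\bigr)
\]
is a diffeomorphism from $\cN$ onto $\mu^{-1}(I)$, with inverse $\hat A\mapsto(\hat A\hat A^*)^{-1/2}\hat A$. It is equivariant under $U_{\vec d}\times U_{\vec n}$ and induces a symplectomorphism $(\cM^c,\omega)\to(\cM,\omega_{\mathrm{red}})$.
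\end{theorem}

\begin{proof}
For $A\in\cN$ we have $\Lambda(A)\Lambda(A)^*=G$ and $\mu(\Lambda(A))=G-\Phi^*(G)=I$.

Conversely, let $\hat A=(\hat e,(\hat V_a))\in\mu^{-1}(I)$. Put $\hat G=\hat A\hat A^*=I+\sum_a\hat V_a^*\hat V_a$ and $A=\hat G^{-1/2}\hat A$. Then $AA^*=I$, and the map $\Phi$ attached to $A$ satisfies
\[
\Phi^*(\hat G)=\sum_a\hat V_a^*\hat V_a=\hat G-I\le\Bigl(1-\frac1{\tr\hat G}\Bigr)\hat G .
\]
By \eqref{eq:pos}, $A\in\cN$. The same equation then shows that $G(A)=\hat G$. So the two maps are mutually inverse, and both are visibly smooth and equivariant.

It remains to compare the forms. For a real function $\phi$ we have $\frac\bi2\partial\bar\partial\phi=\frac12d\operatorname{Im}\partial\phi$. Let $A\in\cN$, and let $B\in R$ be arbitrary. Differentiating $\rho=e+V(z)\rho$ and multiplying by $\rho^*$ gives $\rho_B\rho^*=BA^*+\Phi(\rho_B\rho^*)$. Hence, along $\cN$,
\[
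\partial\log\det P=\tr(d\rho\,\rho^*)=\tr(G\,dA\,A^*).
\]
On the other hand, the pull-back of $\partial\|\hat A\|^2=\tr(d\hat A\,\hat A^*)$ by $\Lambda$ is
\[
\tr(G\,dA\,A^*)+\tr\bigl(d(G^{1/2})\,G^{1/2}\bigr),
\]
because $AA^*=I$. The last term is real, so the two imaginary parts agree. Applying $\frac12d$ and passing to the quotients proves the theorem.
\end{proof}

\subsection{Completeness}
The function $\tau=\tr G$ on $\cN$ descends to $\cM^c$.

\begin{theorem}\label{thm:complete}
The function $\tau:\cM^c\to[1,\infty)$ is proper, and $|d\log\tau|\le2$. Consequently $(\cM^c,\omega)$ is complete.
\end{theorem}

\begin{proof}
We have $\tau(A)=\|\Lambda(A)\|^2$, and $\mu^{-1}(I)$ is closed in $R$. So $\tau$ is proper by Theorem \ref{thm:sympl}.

Put $Y=\cS(I)$, so that $\tau=\tr Y$ and $Y=I+\Phi(Y)$. Differentiating this equation along $B\in T_A$ gives
\[
d\tau(B)=2\operatorname{Re}\sum_a\tr(GB_aYV_a^*).
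\]
Let $C=(0,(V_aY))-\Phi(Y)A\in R$. Using $AA^*=I$ and $BA^*=0$, we find
\[
CA^*=0,\qquad BC^*=\sum_aB_aYV_a^*,\qquad CC^*=\Phi(Y^2)-\Phi(Y)^2 .
\]
Thus $C\in T_A$ and $d\tau(B)=2\operatorname{Re}H_T(B,C)$. Since $\Phi^*(G)=G-I$ and $\Phi(Y)=Y-I$,
\[
|C|^2=\tr\bigl((G-I)Y^2\bigr)-\tr\bigl(G(Y-I)^2\bigr)=\|G\|^2-\|G-Y\|^2-\tau\le\tau^2 .
\]
Hence $|d\tau|\le2\tau$. It follows that $\tau$ is bounded on bounded sets, so closed bounded sets are compact.
\end{proof}

\begin{remark}
One may give the summands of $\omega$ positive weights $\theta_i$. The squared norm of $B$ then becomes $\sum_i\theta_i\tr(X_{BB})_i$, which lies between $(\min\theta_i)|B|^2$ and $(\max\theta_i)|B|^2$. So all these forms are complete K\"ahler metrics as well.
\end{remark}

Completeness has the following consequence for training a recurrent network.

\begin{corollary}
Let $\cE\ge0$ be a smooth function on $\cM^c$. Every trajectory $x_t$ of $-\nabla\cE$ exists for all $t\ge0$, and
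\[
1-r(\Phi_{x_t})\ge\tau(x_0)^{-1}\exp\bigl(-2\sqrt{t\,\cE(x_0)}\bigr).
\]
\end{corollary}

\begin{proof}
Since $\int_0^t|\dot x_s|^2ds\le\cE(x_0)$, the trajectory has length at most $\sqrt{t\,\cE(x_0)}$ up to time $t$. Now apply Theorem \ref{thm:complete}, together with the bound $r(\Phi)\le1-1/\tau$ from the proof of Theorem \ref{thm:sympl}.
\end{proof}

\section{Universal curvature bounds}\label{sec:curv}

We continue to work at a point $A\in\cN$.

\subsection{The second variation}
For square-summable series, define a second pairing
\[
[f,g]=\sum_\gamma g_\gamma^*f_\gamma .
\]
It satisfies $\tr[f,g]=\langle f,g\rangle$ and $[fz_a,gz_b]=\delta_{ab}[f,g]$. For constant matrices $X,Y$ we have $[fX,gY]=Y^*[f,g]X$. Note that $[\cO,\cO]=G$. By Lemma \ref{lem:orth},
\begin{equation}\label{eq:pair}
\langle f\nu_B,g\nu_C\rangle=\tr\bigl([f,g]\,BC^*\bigr)\qquad(B,C\in T_A).
\end{equation}

For $B,C\in T_A$, define
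\[
M_B=G^{-1}[\cO_B,\cO],\quad D_B=\cO_B-\cO M_B,\quad \alpha_B=D_B(1-V(z)),\quad\Theta_{BC}=[\alpha_B,\alpha_C].
\]
In each of the series $\cO,\cO_B,D_B,\alpha_B$, the constant term lies in $\fg$, the coefficient of a path $\gamma$ maps $\C^{d_{t(\gamma)}}$ to $\C^{d_{h(\gamma)}}$, and all other coefficients vanish. So their pairings lie in $\fg$. By construction,
\begin{equation}\label{eq:DO}
[D_B,\cO]=0 .
\end{equation}

\begin{lemma}\label{lem:Theta}
We have $\Theta_{BC}=(1-\Phi^*)[D_B,D_C]$. Moreover $\Theta_{BB}\ge0$, and
\[
\tr\Theta_{BB}=\|\alpha_B\|^2\le|B|^2 .
\]
\end{lemma}

\begin{proof}
Using $\cO_B(1-V(z))=\cO B(z)$ and $\cO=1+\cO V(z)$, we find
\[
\alpha_B=-M_B+\sum_a\cO\,(B_a+M_BV_a-V_aM_B)\,z_a .
\]
By \eqref{eq:DO}, this gives $[\alpha_B,D_CV_bz_b]=0$ for every arrow $b$. The same holds with $B$ and $C$ exchanged. Substituting $D_B=\alpha_B+\sum_aD_BV_az_a$, and likewise for $D_C$, we obtain
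\[
[D_B,D_C]=\Theta_{BC}+\sum_aV_a^*[D_B,D_C]V_a .
\]
This is the first claim. Positivity of $\Theta_{BB}$ is clear from its definition.

Since $I-\Phi(I)=ee^*$, we get
\[
\tr\Theta_{BB}=\tr\bigl([D_B,D_B]\,ee^*\bigr)=\|D_Be\|^2.
\]
Finally, $\rho_B=\cO_Be+\cO B_0=D_Be+\cO(M_Be+B_0)$, and the last two summands are orthogonal by \eqref{eq:DO}. Hence $\|D_Be\|\le\|\rho_B\|=|B|$.
\end{proof}

For a K\"ahler metric $\sum g_{i\bar j}\,dw^id\bar w^j$ we use the convention
\[
R_{i\bar jk\bar l}=-\partial_k\bar\partial_lg_{i\bar j}+\sum g^{p\bar q}\,\partial_kg_{i\bar q}\,\bar\partial_lg_{p\bar j},
\qquad
\beta(B,C)=\sum R_{i\bar jk\bar l}B^i\bar B^jC^k\bar C^l .
\]

\begin{prop}\label{prop:beta}
For $B,C\in T_A$, the component of $\rho_{BC}$ orthogonal to $\{\rho_{C'}:C'\in T_A\}$ is $\sigma_{BC}=D_B\nu_C+D_C\nu_B$. We have
\begin{align}
\|\sigma_{BC}\|^2&=\tr(\Theta_{BB}X_{CC})+\tr(\Theta_{CC}X_{BB})+2\operatorname{Re}\tr(\Theta_{BC}X_{CB}),\label{eq:sigma}\\
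\beta(B,C)&=\tr(X_{BB}X_{CC})+\|X_{BC}\|^2-\|\sigma_{BC}\|^2 .\label{eq:beta}
\end{align}
\end{prop}

\begin{proof}
We have $M_B\nu_C=\nu_{M_BC}$ and $M_BC\in T_A$. So \eqref{eq:der} gives
\[
\rho_{BC}=\sigma_{BC}+\rho_{M_BC+M_CB}.
\]
By \eqref{eq:pair} and \eqref{eq:DO}, $\sigma_{BC}$ is orthogonal to every $\rho_{C'}=\cO\nu_{C'}$. Next, \eqref{eq:pair}, Lemma \ref{lem:Theta} and \eqref{eq:X} give
\[
\langle D_B\nu_C,D_{B'}\nu_{C'}\rangle=\tr\bigl([D_B,D_{B'}]\,(1-\Phi)(X_{CC'})\bigr)=\tr(\Theta_{BB'}X_{CC'}),
\]
which proves \eqref{eq:sigma}.

By \eqref{eq:potential}, the derivatives of the potential at the origin of the chart are
\begin{align*}
\partial_B\partial_C\bar\partial_{C'}\phi&=\langle\rho_{BC},\rho_{C'}\rangle,\\
\partial_B\partial_C\bar\partial_B\bar\partial_C\phi&=\|\rho_{BC}\|^2-\tr(X_{BB}X_{CC})-\|X_{BC}\|^2 .
\end{align*}
Summing $|\langle\rho_{BC},\rho_{C'}\rangle|^2$ over an orthonormal basis of $T_A$ gives $\|\rho_{BC}\|^2-\|\sigma_{BC}\|^2$. Substituting into the definition of $\beta$ proves \eqref{eq:beta}.
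\end{proof}

\subsection{Sectional curvature}
For a unit vector $B\in T_A$, put
\[
m_B=\|X_{BB}\|_\op,\qquad q_B=\|X_{BB}\|,\qquad \lambda_B=\tr(\Theta_{BB}X_{BB})\ge0 .
\]
The matrix $X_{BB}$ is positive semi-definite of trace one. Together with Proposition \ref{prop:beta}, this gives
\begin{equation}\label{eq:diag}
q_B^2\le m_B\le q_B\le1,\qquad \|\sigma_{BB}\|^2=4\lambda_B,\qquad \beta(B,B)=2q_B^2-4\lambda_B .
\end{equation}

\begin{lemma}\label{lem:lambda}
For every quiver, $\lambda_B\le m_B$. If $Q$ has no oriented cycle, then $\lambda_B\le m_B(1-m_B)$.
\end{lemma}

\begin{proof}
Write $X=X_{BB}$ and $m=m_B$. The first bound follows from Lemma \ref{lem:Theta} and $X\le mI$.

For the second, label the vertices $1,\dots,N$ so that $t(a)<h(a)$ for all arrows. Let $p_k\in\fg$ be the projection onto $\bigoplus_{i\ge k}\C^{d_i}$, with $p_{N+1}=0$. Let $X_j$ be the block of $X$ at $j$, and put $s_j=\tr X_j$, so that $\sum_js_j=1$. We claim that
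\begin{equation}\label{eq:causal}
\tr(\Theta_{BB}\,p_k)\le\sum_{j>k}s_j .
\end{equation}

Put $B'=p_{k+1}B\in T_A$. Every $V_\gamma$ preserves the image of $p_k$, and $B_ap_k=B'_ap_k$. Hence $\cO_Bp_k=\cO_{B'}p_k$. The definitions then give $M_Bp_k=M_{B'}p_k$, $D_Bp_k=D_{B'}p_k$ and $\alpha_Bp_k=\alpha_{B'}p_k$. By Lemma \ref{lem:Theta},
\[
\tr(\Theta_{BB}\,p_k)=\|\alpha_{B'}p_k\|^2\le|B'|^2=\tr\cS(p_{k+1}BB^*).
\]
The matrix $\cS(p_{k+1}BB^*)$ is at most $X$ and is supported on the vertices $j>k$. This proves \eqref{eq:causal}.

Now let $c_k=\max_{j\le k}\|X_j\|_\op$ and $c_0=0$, so that $c_N=m$. Then $X\le\sum_k(c_k-c_{k-1})p_k$, and \eqref{eq:causal} gives
\[
\lambda_B\le\sum_k(c_k-c_{k-1})\sum_{j>k}s_j=\sum_js_jc_{j-1}=m-\sum_js_j(m-c_{j-1}).
\]
For every $j$ we have $s_j(m-c_{j-1})\ge m(c_j-c_{j-1})$. This is trivial if $c_j=c_{j-1}$. Otherwise $s_j\ge c_j$, and it follows from $c_j\le m$. Summing over $j$ gives $\lambda_B\le m-m^2$.
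\end{proof}

\begin{theorem}\label{thm:curv}
For every quiver, the holomorphic sectional curvature of $\cM^c$ lies in $[-4,4]$, and $-4\le K\le5$. If $Q$ has no oriented cycle, then $K\ge-4/3$.
\end{theorem}

\begin{proof}
Let $x,y\in T_A$ be orthonormal for $\operatorname{Re}H_T$. We use the standard K\"ahler identity
\[
K(x,y)=-\tfrac12\sum R_{i\bar jk\bar l}\,(x^i\bar y^j-y^i\bar x^j)(x^k\bar y^l-y^k\bar x^l).
\]
Write $x+\bi y=\sqrt u\,B$ and $x-\bi y=\sqrt v\,C$, with unit vectors $B,C$ and $u,v\ge0$. Then $u+v=4$ and $uB^i\bar B^j-vC^i\bar C^j=-2\bi(x^i\bar y^j-y^i\bar x^j)$. Therefore
\begin{equation}\label{eq:K}
8K(x,y)=u^2\beta(B,B)+v^2\beta(C,C)-2uv\,\beta(B,C).
\end{equation}
Taking $v=0$ shows that the holomorphic sectional curvature in the direction $B$ is $2\beta(B,B)$. By \eqref{eq:diag} and Lemma \ref{lem:lambda},
\[
2\ge\beta(B,B)\ge2m_B^2-4m_B\ge-2 .
\]
This proves the first assertion.

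Next we bound $\beta(B,C)$. By the Cauchy--Schwarz inequality, both $\tr(X_{BB}X_{CC})$ and $\|X_{BC}\|^2=\tr(\rho_B^*\rho_B\,\rho_C^*\rho_C)$ are at most $q_Bq_C$. Hence
\begin{equation}\label{eq:upper}
\beta(B,C)\le2q_Bq_C\le2 .
\end{equation}
Put $s=\|X_{CB}\|_\op$. By Lemma \ref{lem:Theta},
$|\tr(\Theta_{BC}X_{CB})|=|\langle\alpha_BX_{CB},\alpha_C\rangle|\le s$.
So $\|\sigma_{BC}\|^2\le2+2s$, and $\beta(B,C)\ge s^2-2-2s\ge-3$. Now \eqref{eq:K} gives
\[
-32=-2(u+v)^2\le8K\le2(u+v)^2+2uv\le40 .
\]

Finally, suppose that $Q$ has no oriented cycle. Write $m=m_B$ and $q=q_B$. Since $m\le q\le1$, we have $2q-q^2\ge2m-m^2$. So Lemma \ref{lem:lambda} gives
\[
\beta(B,B)+\tfrac23-3\bigl(q-\tfrac13\bigr)^2\ge2q-q^2+\tfrac13-4m(1-m)\ge3\bigl(m-\tfrac13\bigr)^2\ge0 ,
\]
and similarly for $C$. From \eqref{eq:upper} and $(1-q_B)(1-q_C)\ge0$ we get
\[
\beta(B,C)-\tfrac23\le3\bigl(q_B-\tfrac13\bigr)\bigl(q_C-\tfrac13\bigr).
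\]
Substituting these three bounds into \eqref{eq:K} yields
\[
8K+\tfrac23(u+v)^2\ge3\Bigl(u\bigl(q_B-\tfrac13\bigr)-v\bigl(q_C-\tfrac13\bigr)\Bigr)^2\ge0 .
\]
Hence $K\ge-4/3$.
\end{proof}

\subsection{Injectivity radius}
Regard the row $\rho$ as an operator from the Hilbert space $\widehat W=\bigoplus_\gamma F$ to $E$. The expression
\[
\Pi=\tfrac1{\sqrt2}\,\rho^*P^{-1}\rho
\]
is $\GL_{\vec d}$-invariant. It defines a smooth map from $\cM^c$ to the real Hilbert space of self-adjoint Hilbert--Schmidt operators on $\widehat W$.

\begin{lemma}\label{lem:Pi}
The map $\Pi$ is an isometric immersion. Its second fundamental form satisfies $\|\mathrm{II}(B,B)\|^2=4(\lambda_B+q_B^2)$ for unit vectors $B$.
\end{lemma}

\begin{proof}
In the chart $T_A$ we have $\sqrt2\,\Pi=(\rho+\eta)^*(I+\eta\eta^*)^{-1}(\rho+\eta)$. Along the real line $tB$, the first two derivatives of this expression at $t=0$ are
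\[
\rho^*\rho_B+\rho_B^*\rho,\qquad\quad
\rho^*\rho_{BB}+\rho_{BB}^*\rho+2\rho_B^*\rho_B-2\rho^*X_{BB}\,\rho .
\]
Recall that $\rho\rho^*=I$ and $\rho_B\rho^*=\rho_{BB}\rho^*=0$. So the summands in each expression occupy different blocks of the decomposition $\widehat W=\operatorname{Im}\rho^*\oplus\ker\rho$.

The first derivative therefore has squared norm $2|B|^2$, and $\Pi$ is isometric. By Proposition \ref{prop:beta}, the normal part of the second derivative is obtained by replacing $\rho_{BB}$ with $\sigma_{BB}$. Its squared norm is $2\|\sigma_{BB}\|^2+8q_B^2=8(\lambda_B+q_B^2)$. Dividing by $2$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:inj}
For every quiver, the injectivity radius of $\cM^c$ is at least $\pi/\sqrt8$. If $Q$ has no oriented cycle, it is at least $\pi/2$, and $K\le4$.
\end{theorem}

\begin{proof}
By \eqref{eq:diag} and Lemma \ref{lem:lambda}, we always have $\lambda_B+q_B^2\le2$. Without oriented cycles, $\lambda_B+q_B^2\le2m_B-m_B^2\le1$. Thus $\|\mathrm{II}(B,B)\|\le\kappa$ for unit vectors, where $\kappa=\sqrt8$ in the first case and $\kappa=2$ in the second. The Gauss equation gives $K\le\kappa^2$.

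Let $c:[0,L]\to\cM^c$ be a unit speed geodesic with $0<L<2\pi/\kappa$, and put $\xi=\Pi\circ c$. Since $\|\xi''\|\le\kappa$, the angle between $\xi'(t)$ and $\xi'(L/2)$ is at most $\kappa|t-L/2|<\pi$. Hence
\[
\langle\xi(L)-\xi(0),\xi'(L/2)\rangle\ge\int_0^L\cos\bigl(\kappa(t-L/2)\bigr)\,dt=\frac2\kappa\sin\frac{\kappa L}2>0 .
\]
So every non-constant geodesic loop has length at least $2\pi/\kappa$.

Klingenberg's lemma \cite[Chapter 13]{doCarmo} states that on a complete manifold with $K\le\kappa^2$, the injectivity radius at a point is at least the smaller of $\pi/\kappa$ and half the length of the shortest non-constant geodesic loop based there. It applies by Theorem \ref{thm:complete}, and gives the bound $\pi/\kappa$.
\end{proof}

\subsection{Optimality of the constants}\label{sec:sharp}

\begin{example}
One vertex with no arrow, $n=2$ and $d=1$ gives $\bP^1$, with curvature $4$ and injectivity radius $\pi/2$. One vertex with one loop and $n=d=1$ gives the disc of Section \ref{sec:ball}, with curvature $-4$.
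\end{example}

\begin{example}
Let $Q$ have vertices $0,1,\dots,k$, with one arrow $0\to j$ for each $j\ge1$. Take all $d_i=1$, $n_0=2$, and $n_j=1$ for $j\ge1$. Use the chart $e^{(0)}=(1,w)$, $e^{(j)}=1$, with arrow maps $v_1,\dots,v_k$. The potential is
\[
\phi=\log(1+|w|^2)+\sum_j\log\bigl(1+|v_j|^2(1+|w|^2)\bigr).
\]
Its quadratic part is $|w|^2+\sum_j|v_j|^2$, it has no cubic part, and its quartic part is
\[
\phi_4=-\tfrac12|w|^4+|w|^2\sum_j|v_j|^2-\tfrac12\sum_j|v_j|^4 .
\]
So the holomorphic sectional curvature at the origin in a unit direction $(w,v)$ is $-8\phi_4(w,v)$. For $|w|^2=1/3$ and $|v_j|^2=2/(3k)$, it equals
\[
-\frac43+\frac{16}{9k}.
\]
Letting $k\to\infty$ shows that $-4/3$ cannot be improved for quivers without oriented cycles, even for holomorphic planes.
\end{example}

These examples complete the proof of Theorem \ref{thm:B}.

\end{document}
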